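# A short heat-kernel proof of the canonical sphere theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhao proved that if $\mathrm{Ric}\ge n-1$ and the volume is almost maximal, then the first $n+1$ eigenfunctions define a diffeomorphism onto $S^n$ that is uniformly bi-Hölder but not uniformly bi-Lipschitz. We give a direct proof from classical comparison theorems. It uses no Cheeger–Colding theory, splitting maps, transformation theorem or limit spaces. The main step is to maximize one function of one real variable. The proof also shows that a volume deficit polynomial in the Hölder loss suffices.

## 1. Introduction

Let $(M^n,g)$, $n\ge2$, be a closed connected Riemannian manifold with

$$\mathrm{Ric}\ge (n-1)g,\qquad |M|\ge(1-\delta)|S^n|. \tag{$\dagger$}$$

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of $-\Delta$. Let $f_1,f_2,\dots$ be corresponding orthogonal eigenfunctions, each with mean square $1/(n+1)$. Put

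$$f=(f_1,\dots,f_{n+1}),\qquad F=f/|f|.$$

**Theorem.**

**(a)** *There is $c(n)>0$ with the following property. Let $0<\varepsilon\le\frac12$, and suppose that $(\dagger)$ holds with $\delta=c(n)\,\varepsilon^{32(n+1)(n+2)}$. Then $f$ vanishes nowhere, $F:M\to S^n$ is a diffeomorphism, and*

$$(1-\varepsilon)\,d(x,y)^{1+\varepsilon}\le d_{S^n}(F(x),F(y))\le(1+\varepsilon)\,d(x,y)\qquad\text{whenever } d(x,y)\le1 .$$

**(b)** *For all $\delta,\kappa>0$ there is a smooth metric on $S^n$ satisfying $(\dagger)$ for which $F$ is defined and $|dF(v)|<\kappa$ for some unit vector $v$. Thus no uniform bi-Lipschitz estimate holds.*

The estimate for $\varepsilon=\frac12$ implies the estimate for every larger $\varepsilon$. So this contains the whole main theorem of Wang and Zhao [WZ], which is stated for $n\ge3$ and an unspecified $\delta(n,\varepsilon)$.

### Previous results

For small $\delta$, Perelman [Per] showed that $M$ is homeomorphic to $S^n$, and Colding [Co] that it is Gromov–Hausdorff close to $S^n$. Cheeger and Colding [CC] obtained a diffeomorphism and a bi-Hölder equivalence by Reifenberg's method. Petersen [Pet] and Aubry [Au] showed that $F$ is an almost $1$-Lipschitz Gromov–Hausdorff approximation of degree $\pm1$; see also [Be]. This gives no lower bound on the distance between the images of nearby points.

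Wang and Zhao obtained that bound by adapting the transformation theorem of Cheeger, Jiang and Naber [CJN]. They renormalize the map by a matrix at each scale and show that it remains an almost splitting map. This requires a blow-up argument, Cheeger–Colding almost rigidity, and $W^{1,2}$-convergence on varying spaces.

Honda and Peng [HP] extended the bi-Hölder statement to RCD spaces and general smooth targets by the same method. The recent transformation and canonical Reifenberg theorems of Chen [Ch] and Honda–Zhang [HZ] also argue by compactness. I know of no earlier proof of (a) that avoids this machinery.

### What is new

The contribution is the proof, together with the explicit $\delta$ that it yields. Every external result used is listed in §2.

For (a), fix two nearby points and consider their normalized squared diffusion distance $D(t)$. Choose $t_*$ to maximize $t^\varepsilon D(t)$ on a fixed interval $(0,T]$. Maximality forces the difference of the heat kernels based at the two points to be well concentrated. A Taylor expansion of the Gaussian then gives $D(2t_*)\approx D(t_*)$ if $2t_*\le T$, which is incompatible with maximality. So $t_*$ is comparable to $T$, and at that scale $D$ is essentially $d_{S^n}(F(x),F(y))^2$. No local coordinates are constructed at any scale.

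For (b) we use rounded footballs, as in [WZ]. A change of parametrization removes the gluing computation, and Bochner's formula replaces spectral convergence.

Several ingredients are borrowed. Diffusion distances come from [BBG, CL]. Maximizing a weighted quantity over scales is a familiar device in regularity theory, and the use of heat-kernel moments goes back to Nash [Na]. The two lemmas of §3 are known in substance; the second follows ideas of [Co, Pet, Au]. We prove both.

## 2. Classical tools

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $n$, and $\delta$ is small in terms of $n$. Write $d_x=d(x,\cdot)$. Integrals are taken with respect to Riemannian volume. We write $\bar u$ for the mean of $u$, and $\|u\|_2^2$ for the mean of $u^2$. Let $P_t=e^{t\Delta}$ have kernel $p_t$, and put

$$K_t=(4\pi t)^{n/2}p_t .$$

We use Bochner's formula, Myers' bound $\operatorname{diam}M\le\pi$, Lichnerowicz's bound $\lambda_1\ge n$, and the Laplacian comparison $\Delta d_x^2\le2n$ in the sense of distributions. We also use the following.

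**Volume.** By Bishop–Gromov,

$$(1-\delta)|B_{S^n}(\ell)|\le|B(x,\ell)|\le|B_{S^n}(\ell)|\qquad(\ell>0). \tag{1}$$

This compares radial integrals on $M$ and $S^n$, because for $\varphi\in C^1[0,\pi]$

$$\int\varphi(d_x)=\varphi(\pi)|M|-\int_0^\pi\varphi'(\ell)\,|B(x,\ell)|\,d\ell. \tag{2}$$

Suppose $|u|\le L$ and $u$ is $(L/\ell)$-Lipschitz, with $\ell\le1$. Then $|u|\ge\|u\|_\infty/2$ on some ball of radius $\ell\|u\|_\infty/(2L)$. So (1) gives

$$\|u\|_\infty^{n+1}\le C(L/\ell)^n\int|u|. \tag{3}$$

**Heat kernel.** For $0<t\le1$,

$$e^{-d^2/4t}\le K_t\le C,\qquad |\nabla K_t(x,\cdot)|\le C/\sqrt t. \tag{4}$$

The lower bound is the Cheeger–Yau comparison for $\mathrm{Ric}\ge0$ [CY]. The upper bound is the Li–Yau estimate $p_t(x,y)\le C/|B(x,\sqrt t)|$ [LY], combined with (1). For the gradient bound, Bochner's formula shows that $2t|\nabla P_tu|^2+(P_tu)^2$ is a subsolution of the heat equation. Hence $|\nabla P_tu|\le\|u\|_\infty/\sqrt{2t}$, which we apply to $p_t(x,\cdot)=P_{t/2}\,p_{t/2}(x,\cdot)$.

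## 3. Two approximations

**Lemma 1.** *For $0<t\le1$ we have $\;0\le K_t-e^{-d^2/4t}\le C(\delta+t)^{1/(n+1)}$.*

*Proof.* For all $\ell\ge0$ we have $\mathbf 1_{[0,\pi]}(\ell)\sin^{n-1}\ell\ge\ell^{n-1}(1-n\ell^2)$. So (1) and (2) give

$$\int e^{-d_x^2/4t}\ge(1-\delta)|S^{n-1}|\int_0^\pi e^{-\ell^2/4t}\sin^{n-1}\ell\,d\ell\ge(1-\delta)(1-2n^2t)(4\pi t)^{n/2}.$$

The function $u=K_t(x,\cdot)-e^{-d_x^2/4t}$ is nonnegative by (4). Since $\int p_t(x,\cdot)=1$, we get $\int u\le C(\delta+t)t^{n/2}$. By (4), we may apply (3) with $\ell=\sqrt t$ and $L=C$. ∎

**Lemma 2.** *Let $\beta=\delta^{1/(8n+8)}$. Then $\lambda_{n+1}\le n+\sqrt\delta$, and for all points $x,y$ and tangent vectors $v$,*

$$|df(v)|\le(1+C\beta)|v|,\qquad|f(x)\cdot f(y)-\cos d(x,y)|\le C\beta .$$

*Proof.* Let $N$ be the number of eigenvalues in $(0,n+\sqrt\delta\,]$. Until we have shown that $N=n+1$, let $f$ denote $(f_1,\dots,f_N)$, and let $E$ be the span of its components. Each $u\in E$ equals $P_1u'$ for some $u'$ with $\|u'\|_2\le C\|u\|_2$. So (4) gives

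$$|u|+|\nabla u|\le C\|u\|_2\qquad(u\in E). \tag{5}$$

Let $u=a\cdot f$ with $|a|=1$, and put $h=u^2+|\nabla u|^2$ and $\psi=\Delta u+nu$. Then $\bar h\le1+\sqrt\delta$. Also $\psi\in E$, and $\|\psi\|_2\le\sqrt\delta$ because $\lambda_1\ge n$. Bochner's formula, the inequality $|\nabla^2u|^2\ge(\Delta u)^2/n$, and (5) give

$$\tfrac12\Delta h\ge\tfrac1n\psi\,\Delta u+\langle\nabla u,\nabla\psi\rangle\ge-C\sqrt\delta .$$

Thus $h\le P_th+C\sqrt\delta\,t$. For $t\ge1$, (4) and $\lambda_1\ge n$ give

$$|P_th-\bar h|\le C\|P_{t-1}(h-\bar h)\|_2\le Ce^{-nt}.$$

Taking $t=\delta^{-1/4}$ yields $h\le1+C\delta^{1/4}$. As $a$ was arbitrary,

$$|f|\le1+C\delta^{1/4},\qquad|df(v)|\le(1+C\delta^{1/4})|v|. \tag{6}$$

Now fix $x$ and expand $k=\cos d_x$ as $\bar k+\sum_{i\ge1}a_if_i$. By (1) and (2), $\bar k=O(\delta)$ and $\|k\|_2^2=\frac1{n+1}+O(\delta)$. Since $|\nabla k|^2=1-k^2$ almost everywhere,

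$$\sum a_i^2=1+O(\delta),\qquad\sum(\lambda_i-n)a_i^2=O(\delta).$$

All terms of the last sum are nonnegative, so $\sum_{i>N}a_i^2\le C\sqrt\delta$. Hence $a=(a_1,\dots,a_N)$ satisfies $|a|^2=1+O(\sqrt\delta)$ and $\|k-a\cdot f\|_2\le C\delta^{1/4}$. By (6) and (3),

$$\|k-a\cdot f\|_\infty\le C\beta^2 .$$

Evaluating at $x$ gives $a\cdot f(x)\ge1-C\beta^2$. With (6), this gives

$$|a-f(x)|^2=|a|^2+|f(x)|^2-2a\cdot f(x)\le C\beta^2.$$

Therefore $|\cos d_x-f(x)\cdot f|\le C\beta$. In particular $|f|^2=1+O(\beta)$ everywhere. The mean of $|f|^2$ is $N/(n+1)$, so $N=n+1$. ∎

## 4. Proof of (a)

Set

$$\theta=c_1\varepsilon^2,\qquad T=c_2\theta^{2n+2},\qquad\sigma=\theta^2T,\qquad\delta=c_3\sigma^{8n+8},$$

where $c_1,c_2,c_3\in(0,1)$ depend only on $n$. This $\delta$ has the form stated in the theorem. By Lemmas 1 and 2, we can choose $c_2$ and $c_3$ so that

$$0\le K_t-e^{-d^2/4t}\le\theta^2\qquad(0<t\le T), \tag{7}$$

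$$|f(x)\cdot f(y)-\cos d(x,y)|\le\sigma,\qquad|df(v)|\le(1+\sigma)|v|. \tag{8}$$

The finitely many constants $C$ below do not depend on $c_1$. We choose $c_1$ so that each of them satisfies $C\sqrt\theta<\varepsilon/2$. In particular $1-C\sqrt\theta>2^{-\varepsilon}$.

By (8), $\big||f|^2-1\big|\le\sigma$. So $F$ is well defined and smooth, and

$$|dF(v)|\le|df(v)|/|f|\le(1+\varepsilon)|v|.$$

This proves the upper bound.

Fix $x\ne y$, and put $r=d(x,y)$ and $\tilde r=d_{S^n}(F(x),F(y))$. By (8), $|\cos\tilde r-\cos r|\le C\sigma$. Since $\arccos$ is $\frac12$-Hölder, $|\tilde r-r|\le C\theta\sqrt T$. Hence

$$\tilde r\ge(1-C\sqrt\theta)\,r\ge(1-\varepsilon)\,r\qquad\text{if } r^2>\theta T/2. \tag{9}$$

In Steps 1–4 we assume $r^2\le\theta T/2$.

### Step 1. Choice of scale

Define

$$w_t=p_t(x,\cdot)-p_t(y,\cdot),\qquad D(t)=2t\,\big[K_t(x,x)+K_t(y,y)-2K_t(x,y)\big].$$

The semigroup law gives

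$$D(2t)=4t\,(8\pi t)^{n/2}\int w_t^2 . \tag{10}$$

Let $D_0(t)=4t(1-e^{-r^2/4t})$, an increasing function of $t$. By (7), $|D(t)-D_0(t)|\le4\theta^2t$ on $(0,T]$. Put $t_0=r^2/\theta\le T/2$. For $t\le2t_0$ we have $D_0(t)\ge\theta t/4$, so

$$D(t)=(1+O(\theta))\,D_0(t)\qquad(0<t\le2t_0). \tag{11}$$

The continuous function $t^\varepsilon D(t)$ tends to $0$ as $t\to0$. It therefore attains a positive maximum on $(0,T]$, at some $t_*$. Write $D_*=D(t_*)$. By maximality,

$$D(2t_*)\le2^{-\varepsilon}D_*\qquad\text{if }2t_*\le T. \tag{12}$$

If $t_*\le t_0$, then (11) gives $D(2t_*)\ge(1-C\theta)D_*$, contrary to (12). Hence $\theta t_*>r^2$.

Also $t_*\le1$, $t_0\ge r^2$ and $D_0(t_0)\ge(1-\theta)r^2$. So

$$D_*\ge t_*^\varepsilon D_*\ge t_0^\varepsilon D(t_0)\ge(1-C\theta)\,r^{2+2\varepsilon}. \tag{13}$$

It remains to bound $\tilde r$ from below in terms of $\sqrt{D_*}$.

### Step 2. Concentration

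Put $s=\theta t_*$ and $w=w_s$, and define $\Lambda>0$ by $\theta s\Lambda^2=\sqrt\theta\,D_*$. We claim that

$$\int|w|\,d_x^{2k}\le Cs^k\Lambda\qquad(k=0,1,2). \tag{14}$$

Let $\rho=\min(d_x,d_y)$ and $m_k(t)=\int|w_t|\rho^{2k}$. A minimum of supersolutions is a supersolution. So $\Delta\rho^2\le2n$, and hence $\Delta\rho^4\le(4n+8)\rho^2$, as distributions.

For $\eta>0$, the function $u=(w_t^2+\eta^2)^{1/2}$ is a smooth positive subsolution of the heat equation. Thus, for $k=1,2$,

$$\frac d{dt}\int u\rho^{2k}\le\int\rho^{2k}\Delta u\le C\int u\rho^{2k-2}.$$

Integrate in time and let $\eta\to0$. Since $\rho$ vanishes at $x$ and $y$, we have $m_k(t)\le P_t\rho^{2k}(x)+P_t\rho^{2k}(y)\to0$ as $t\to0$. Therefore

$$m_k(t)\le C\int_0^tm_{k-1}(t')\,dt'\qquad(k=1,2).$$

Let $\alpha=(1+\varepsilon)/2\le\frac34$ and $A=\sup_{0<t\le T/2}t^\alpha m_0(t)$. This is finite because $m_0\le2$. The last inequality gives

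$$m_k(t)\le CA\,t^{k-\alpha}\qquad(k=0,1,2;\ \ t\le T/2). \tag{15}$$

To bound $A$, put $G^2=t_*^\varepsilon D_*$. By (10) and maximality, $\int w_t^2\le CG^2t^{-n/2-2\alpha}$ for $t\le T/2$. For $R>0$, the set $\{\rho<R\sqrt t\}$ has volume at most $CR^nt^{n/2}$. Use Cauchy–Schwarz on this set and the bound for $m_1$ on its complement:

$$m_0(t)\le CR^{n/2}G\,t^{-\alpha}+\frac{m_1(t)}{R^2t}\le\big(CR^{n/2}G+CR^{-2}A\big)\,t^{-\alpha}.$$

Choose $R=R(n)$ with $CR^{-2}\le\frac12$, and take the supremum over $t$. This gives $A\le CG$.

Finally, $G^2s^{-2\alpha}=\theta^{-\varepsilon}D_*/s\le\Lambda^2$, and $d_x\le\rho+r\le\rho+\sqrt s$ by Step 1. So (15) at $t=s$ gives (14).

### Step 3. The scale $t_*$ is large

For a kernel $H$ on $M\times M$, write

$$[H]=\iint H(z,z')\,w(z)\,w(z')\,dz\,dz'.$$

Since $\int w=0$, we have $[1]=0$.

Let $t\in\{t_*,2t_*\}$ with $t\le T$, and put $\tau=t-2s\in[t_*/2,\,2t_*]$. The semigroup law gives $[p_\tau]=p_t(x,x)+p_t(y,y)-2p_t(x,y)$. As $0\le D(t)\le D_*$, it follows that

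$$[2\tau K_\tau]=(\tau/t)^{n/2+1}D(t)=D(t)+O(\theta D_*).$$

On the other hand, (7) and Taylor's formula give, on all of $M\times M$,

$$2\tau K_\tau=(2\tau-1)+\cos d+O\big(\theta^2\tau+d^4/\tau\big).$$

We have $d(z,z')^4\le8d_x(z)^4+8d_x(z')^4$. So by (14), the error term contributes to $[2\tau K_\tau]$ at most

$$C\big(\theta^2\tau+s^2/\tau\big)\Lambda^2\le C\theta s\Lambda^2=C\sqrt\theta\,D_* .$$

Thus

$$D(t)=[\cos d]+O(\sqrt\theta\,D_*). \tag{16}$$

The number $[\cos d]$ is the same for both values of $t$. If $2t_*\le T$, then (16) gives $D(2t_*)\ge(1-C\sqrt\theta)D_*$, contrary to (12). Hence $t_*>T/2$, and so

$$\sigma=\theta^2T\le2\theta s. \tag{17}$$

### Step 4. The lower bound

Let $V=\int wf\in\mathbb R^{n+1}$. Its components are $V_i=e^{-\lambda_is}(f_i(x)-f_i(y))$. Since $\lambda_i\le n+1$ and $s\le\theta$,

$$|f(x)-f(y)-V|\le C\theta\,|V|. \tag{18}$$

By (8), (14), (16) and (17),

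$$|V|^2=[f(z)\cdot f(z')]=[\cos d]+O(\sigma\Lambda^2)=(1+O(\sqrt\theta))\,D_* .$$

Moreover, $V$ is almost orthogonal to $f(x)$. Indeed, by (8), (14) and (17),

$$|f(x)\cdot V|=\Big|\int w\,\big(f(x)\cdot f-1\big)\Big|\le\int|w|\,\big(\sigma+\tfrac12d_x^2\big)\le Cs\Lambda,$$

and $(s\Lambda)^2\le\theta s\Lambda^2=\sqrt\theta\,D_*$.

Let $\Pi$ be the orthogonal projection onto $f(x)^\perp$. The last two estimates give $|\Pi V|^2\ge(1-C\sqrt\theta)D_*$. By (18),

$$(1+\sigma)\,\tilde r\ge|f(y)|\sin\tilde r=\big|\Pi\big(f(x)-f(y)\big)\big|\ge(1-C\sqrt\theta)\sqrt{D_*}.$$

With (13), this gives $\tilde r\ge(1-\varepsilon)r^{1+\varepsilon}$. Together with (9), it proves the lower bound for all $r\le1$. It also shows that $F$ is injective on $M$, since (9) holds for $r>1$ as well.

### Step 5. $F$ is a diffeomorphism

As in [WZ], suppose $dF(v)=0$ for a unit vector $v\in T_xM$. Then $d_{S^n}(F(\exp_x tv),F(x))/t^2$ stays bounded as $t\to0$. This contradicts the lower bound, because $1+\varepsilon<2$.

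So $F$ is an injective local diffeomorphism. Its image is open and compact, hence all of $S^n$. ∎

## 5. Proof of (b)

We may decrease $\delta$ so that §4 applies with $\varepsilon=\frac12$. Fix $b\in(\frac12,1)$ with $b^n\ge1-\delta$.

**The metrics.** For $0<\xi<\frac12$, choose a smooth function $q:[0,\pi]\to[b,1]$ that is symmetric about $\pi/2$, nondecreasing on $[0,\pi/2]$, equal to $b$ near $0$, and equal to $1$ on $[\xi,\pi/2]$. Put

$$g=q(u)^2du^2+b^2\sin^2u\;g_{S^{n-1}},\qquad 0\le u\le\pi .$$

Near the poles $g=b^2g_{S^n}$, so $g$ is smooth. Its volume is at least $b^n|S^n|$. By the warped product formulas, the radial and (for $n\ge3$) tangential sectional curvatures are

$$\frac1{q^2}+\frac{q'\cot u}{q^3}\ge1,\qquad\frac{1-b^2q^{-2}\cos^2u}{b^2\sin^2u}\ge1 .$$

So $(\dagger)$ holds.

The scalar curvature is positive and satisfies

$$\int_{\{u\le\ell\}}\mathrm{Scal}\ge C^{-1}(1-b)\,\ell^{n-2}\qquad(2\xi\le\ell\le1).$$

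For $n\ge3$, this holds because the tangential curvature is at least $(1-b)/\ell^2$ on $\{\ell/2\le u\le\ell\}$. For $n=2$, the integral equals $4\pi(1-b\cos\ell)$.

Let $o$ be the pole $u=0$. Since $d_o\le u$, the lower bound in (4), with $\ell=\sqrt t$, gives

$$P_t\mathrm{Scal}(o)\ge\frac{1-b}{Ct}\qquad(4\xi^2\le t\le1). \tag{19}$$

**Degeneration of $dF$.** Let $\mu=\min_{|v|=1}|dF(v)|$ and $h=\sum_{i=1}^{n+1}|\nabla f_i|^2$. By (8), $h\le C$, and $|df(v)|\ge|f|\,|dF(v)|\ge\mu/2$ for every unit vector $v$. In an orthonormal frame $(v_j)$ that diagonalizes $\mathrm{Ric}$, Bochner's formula gives

$$\tfrac12\Delta h\ge\sum_j\mathrm{Ric}(v_j,v_j)\,|df(v_j)|^2-(n+1)h\ge\tfrac14\mu^2\,\mathrm{Scal}-C .$$

By (19),

$$C\ge P_1h(o)-h(o)=\int_0^1P_t\Delta h(o)\,dt\ge C^{-1}\mu^2(1-b)\log\frac1{4\xi^2}-C .$$

With $b$ fixed, this forces $\mu\to0$ as $\xi\to0$. So $\mu<\kappa$ for small $\xi$. ∎
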